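# Relaxation and Finite-Time Vacuum under the Fitness Gradient Flux in Two-Strategy Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations with frozen strategies, each climbing the gradient of its own payoff, have been seen numerically to settle into a structured steady state when a constant $\kappa(A)$ of the payoff matrix is positive. We determine, in one dimension, exactly which of these games behave this way for all initial conditions. If each strategy earns at least as much against the other as against itself, then every smooth positive solution, of any size, is global and converges exponentially. In every other game with $\kappa(A)>0$, including hawk-dove games and prisoner's dilemmas, an open set of smooth positive initial conditions develops a vacuum in finite time. For these games we show that vacuum is the only obstruction to convergence, and we give an explicit basin of attraction.

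---

In an evolutionary game, the success of a strategy depends on the composition of the population in which it is played [1,2]. When that composition varies in space, a player can improve its payoff by moving as well as by switching strategy. The classical spatial models take the motion to be diffusive [3]. deForest and Belmonte [4] proposed a directed alternative, the fitness gradient flux. With two strategies, no diffusion and no strategy changes, the densities $u_1=u$ and $u_2=v$ obey

$$\partial_tu_i=-\beta\,\nabla\cdot\Big(u_i\nabla\frac{(A\mathbf u)_i}{u+v}\Big), \tag{1}$$

where $A=(a_{ij})$ is the payoff matrix and $\beta>0$. They showed that the proportion $p=u/(u+v)$ satisfies a forward diffusion equation when $\kappa=a_{12}+a_{21}-a_{11}-a_{22}>0$. They found numerically that solutions then approach a steady state with constant $p$, and left its stability and basin of attraction open.

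Xu *et al.* later obtained global strong solutions for a regularized approximation of Eq. (1) [5]. deForest and Belmonte described the steady states, solved a two-site model in which one site can empty as $t\to\infty$, and reported numerical examples of pinching off [6]. Linear instabilities in the presence of reaction and diffusion are studied in [7]. For related systems driven by a pressure linear in the densities, Druet, Hopf and Jüngel proved local classical existence [8], and Elbar obtained global weak solutions in 1D [9]. We know of no proof of large-data convergence, or of finite-time breakdown, for Eq. (1) itself with $\kappa>0$.

Does the sign of $\kappa$ decide the outcome? Here we show that a second sign is needed. We work on the circle $\mathbb R/\mathbb Z$, assume $\kappa>0$, and absorb $\beta\kappa$ into the time, so that

$$u_t=-a(up_x)_x,\qquad v_t=-b(vp_x)_x,\qquad a=\frac{a_{11}-a_{12}}{\kappa},\quad b=\frac{a_{21}-a_{22}}{\kappa}, \tag{2}$$

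with $b-a=1$. Define

$$\rho=u+v,\qquad m=u^bv^{-a}=\rho\,p^b(1-p)^{-a}.$$

A subscript $0$ denotes initial data, which are always smooth and positive, and $[0,T)$ is the lifespan of the smooth positive solution. We say that a solution *relaxes* if $T=\infty$ and it converges exponentially, in every $C^s$ norm, to a positive steady state with $p\equiv\int u_0/\int\rho_0$. Unless stated otherwise, $c,C>0$ depend only on $a$, $b$ and the distance of the range of $p_0$ from $\{0,1\}$. We write $X\approx Y$ for $cY\le X\le CY$.

**Theorem.**

*(i) If $ab\le0$, every solution relaxes.*

*(ii) If $ab>0$, a solution relaxes if and only if $\inf_{x,\,t<T}\rho>0$. This holds whenever*

$$\int\rho_0\,dx\int\rho_0\,p_{0,x}^2\,dx\le c\,(\min\rho_0)^2. \tag{3}$$

*(iii) If $ab>0$, fix $p_*\in(0,1)$ and take*

$$p_0=p_*+\epsilon\sin2\pi x,\qquad m_0=\sqrt{\sin^22\pi x+\delta^2}. \tag{4}$$

*For small $\epsilon>0$ and $0<\delta\le c\epsilon^2$ we have $T\le C\epsilon^{-2}$. As $t\to T$, $p_x$ is unbounded, and $m$ decreases to a limit that vanishes at some point $\xi$ and is comparable to $|x-\xi|$ nearby. The same holds for all smooth data in a $C^2$ neighborhood of (4).*

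Thus all solutions relax exactly when $a_{11}\le a_{12}$ and $a_{22}\le a_{21}$. The theorem also covers no-flux boundaries for data whose even reflection is smooth; note that (4) is even about $x=\pm1/4$.

We begin with a change of variables. Put $w=\ln m$, $D=p(1-p)$ and $\gamma=-ab$. Up to a factor, $w$ is the variable used for linear pressures in [8]. Direct computation from Eq. (2) gives

$$p_t=Dp_{xx}+Dw_xp_x-(a+b)p_x^2,\qquad w_t=\gamma\,p_x^2/D. \tag{5}$$

This is a composite hyperbolic-parabolic system, so the standard local theory applies [10]. Data in $H^s$, $s\ge3$, have a unique $H^s$ solution for a time depending only on their norm and on the range of $p$. By the maximum principle the range of $p$ shrinks in time, so $D\approx1$ and $m\approx\rho$. The second equation shows that $m$ is monotone in time *at every point*, in a direction set by the sign of $ab$.

We need two other forms of the system. With $V=(b-p)p_x$,

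$$\rho_t+(\rho V)_x=0,\qquad \rho(p_t+Vp_x)=(\rho Dp_x)_x. \tag{6}$$

With $h=(p/(1-p))^{-(a+b)}$ and $j=hmp_x$, we have $hmp_t=Dj_x$. Therefore

$$j_t=m\Big(\frac{Dj_x}{m}\Big)_x+w_tj,\qquad \frac{d}{dt}\int\frac{j^2}{m}=-2\int\frac{Dj_x^2}{m}+\int\frac{w_tj^2}{m}. \tag{7}$$

**Lemma 1.** *If $\int_0^T\|p_x\|_\infty^2\,dt<\infty$, the solution relaxes.*

*Proof.* By Eq. (5), $w$ is bounded. Let $\|\cdot\|$ be the $L^2$ norm and $Y_s=\|\partial_x^sp\|^2+\|\partial_x^sw\|^2$ for $s\ge1$. The Moser product and composition inequalities [11] give, with constants depending on $s$,

$$\|\partial_x^sw_t\|\le C\|p_x\|_\infty\|\partial_x^{s+1}p\|,$$

$$\|\partial_x^{s-1}p_t-D\partial_x^{s+1}p\|\le C\big(\|p_x\|_\infty+\mathbf 1_{s\ge2}\|\partial_x^sp\|\big)Y_s^{1/2}.$$

For $s\ge2$ we used $\|w_x\|_\infty\le C\|\partial_x^sw\|$. Hence

$$Y_s'+c\|\partial_x^{s+1}p\|^2\le C\big(\|p_x\|_\infty^2+\mathbf 1_{s\ge2}\|\partial_x^sp\|^2\big)Y_s .$$

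By induction on $s$ and Gronwall's inequality, every $Y_s$ is bounded. In particular the lifespan does not depend on $s$, and $T=\infty$.

For $\bar p=\int u_0/\int\rho_0$, Eq. (6) gives $\frac{d}{dt}\int\rho(p-\bar p)^2=-2\int\rho Dp_x^2$. Since $|p-\bar p|\le\|p_x\|$, the norm $\|p-\bar p\|$ decays exponentially. By interpolation, so does every Sobolev norm of $p-\bar p$, and then of $w_t$. ∎

This settles part (ii), together with the case $ab=0$. If $\gamma\le0$ then $m\le m_0$. Since $j$ vanishes somewhere at each time, $\|j\|_\infty^2\le\int m\int j_x^2/m$, and Eq. (7) yields

$$\int_0^T\|j\|_\infty^2\,dt\le C\int m_0\int m_0p_{0,x}^2. \tag{8}$$

So Lemma 1 applies whenever $\inf m>0$, which is automatic if $ab=0$. Since $|(m^2)_t|\le Cj^2$, condition (3) guarantees $\inf m>0$. Conversely, a relaxing solution has $\inf\rho>0$.

We next prove part (iii). The idea is that $m^2$ keeps its convexity near the two necks $x=0,\tfrac12$ while it sinks. Here the constants do not depend on $\epsilon$ or $\delta$. Write $N=m^2$, so that

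$$N_t=-Ej^2,\qquad E=E(p)=2ab/(h^2D)>0.$$

Consider any time interval $[0,t]$ on which

$$\|N_{xx}-N_{0,xx}\|_\infty\le1. \tag{9}$$

A positive periodic function satisfies $N_x^2\le2N\|N_{xx}\|_\infty$, so $|m_x|\le C$ on this interval. As $w_t\le0$, the maximum principle and the identity in Eq. (7) give

$$|j|\le C\epsilon,\qquad \int_0^t\!\!\int\Big(\frac{j_x^2}{m}+\frac{j^4}{m^3}\Big)\le C\epsilon^2 .$$

Moreover $j_t=Dj_{xx}+O(|j_x|/m+|j|^3/m^2)$. Using $m_t\le0$,

$$\frac{d}{dt}\int mj_x^2\le-2\int(mj_{xx}+m_xj_x)j_t\le-c\int mj_{xx}^2+C\int\Big(\frac{j_x^2}{m}+\frac{j^4}{m^3}\Big).$$

Thus $\int_0^t\int mj_{xx}^2\le C\epsilon^2$ as well. Put $B=j_x^2+j^4/m^2$. Each of its two terms vanishes somewhere, so integrating their $x$ derivatives gives

$$\int_0^t\|B\|_\infty\le C\int_0^t\!\!\int\Big(mj_{xx}^2+\frac{j_x^2}{m}+\frac{j^4}{m^3}\Big)\le C\epsilon^2. \tag{10}$$

Now fix $x$ and put $P=|jm_x|/m$. Differentiating $m_t=-Ej^2/2m$ gives $(m_x^2)_t=EP^2+O(P\sqrt B)$. Since $m_x$ is bounded, $\int_0^tP^2\le C$. Next,

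$$(Ej^2)_{xx}=2Ejj_{xx}+O(B+P\sqrt B),\qquad Djj_{xx}=jj_t+O(B+P\sqrt B),$$

and $j^2p_t=O(B)$. Together these give

$$\big(N_{xx}+Ej^2/D\big)_t=O(B+P\sqrt B).$$

By (10) and Cauchy–Schwarz, $\|N_{xx}-N_{0,xx}\|_\infty\le C\epsilon$. For small $\epsilon$ this improves (9), which therefore holds on all of $[0,T)$.

Within distance $1/16$ of either neck we now have $N_{xx}\ge1$. Hence $N\ge(x-\xi(t))^2/2$ there, where $\xi(t)$ is the minimum point on that interval. Elsewhere $N\ge N_0-C\epsilon^2\ge c$, by (8). So $\int w\,dx\ge-C$, and Eq. (5) gives

$$\int_0^T\!\!\int p_x^2\le C. \tag{11}$$

On the other hand, positivity of $N$ forces $\int_0^Tj^2dt\le C\delta^2$ at $x=0$ and $x=\tfrac12$. The amounts of $u$ and $v$ in each half of the circle therefore change by at most $C\delta\sqrt t$. The overall proportions in the two halves initially differ by at least $c\epsilon$. Consequently $\int p_x^2\,dx\ge c\epsilon^2$ for all $t<\min(T,c\epsilon^2/\delta^2)$. If $\delta\le c\epsilon^2$ with $c$ small, this is compatible with (11) only if $T\le C\epsilon^{-2}$.

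By part (ii) the limit of $N$ has a zero, and by the bounds on $N_{xx}$ this zero is quadratic. By Lemma 1, $p_x$ is unbounded. The bounds we used on the data persist under small $C^2$ perturbations, which completes the proof of (iii).

We turn to the remaining case $ab<0$. Now $m$ increases, so no vacuum can form. Since $\int m\le C\int\rho_0$, it increases to an integrable limit $m_T$, and

$$\int_0^T\!\!\int mp_x^2\le C\int m_T<\infty. \tag{12}$$

The danger is that players concentrate. We first show that this requires $p$ to lose continuity.

**Lemma 2.** *If $ab<0$ and the functions $p(\cdot,t)$, $t<T$, are equicontinuous, the solution relaxes.*

*Proof.* Let $W=j_x/m$. Then $p_{xx}=W/h-w_xp_x+O(p_x^2)$, so $w_{xt}=-2w_xw_t+O(|p_xW|+|p_x|^3)$. This gives

$$\frac{d}{dt}\int mw_x^2\le-c\int mw_x^2p_x^2+C\int m(W^2+p_x^4).$$

Let $F=\int j^2/m+\lambda\int mw_x^2$ with $\lambda>0$ small, and $\mathcal D=\int m(W^2+w_x^2p_x^2)$. By Eq. (7), $F'+c\mathcal D\le C\int mp_x^4$.

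Given $\eta>0$, take a fixed partition of unity $\sum\zeta_i^2=1$ such that $p$ is within $\eta$ of a number $p_i(t)$ on the support of $\zeta_i$. Write $\int\zeta_i^2mp_x^4=-\int(p-p_i)(\zeta_i^2mp_x^3)_x$, expand, and sum over $i$. For small $\eta$ we obtain

$$\int mp_x^4\le C\eta\,\mathcal D+C_\eta\int mp_x^2 ,$$

where $C_\eta$ depends on the partition. By (12), $\mathcal D$ and $\int mp_x^4$ are integrable in time. So is $\|p_{xx}\|^2\ge\|p_x\|_\infty^2$, because $m\ge m_0$, and Lemma 1 applies. ∎

If $T=\infty$, the oscillation of $p$ is nonincreasing and, by (12), square integrable in time. It tends to zero, and Lemma 2 applies. It remains to prove equicontinuity under the assumption $T<\infty$, which Lemma 2 will then contradict. The range and total variation of $p$ are invariant under parabolic scaling, so bounds on them do not by themselves prevent a jump. From here on, constants may depend on the solution, but not on the points, times or scales considered.

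Let $k=\rho D|p_x|$. Then $|\rho V|\le Ck$, and by Eq. (5)

$$p_x^2\approx w_t,\qquad k|p_x|\approx m_t,\qquad \int_0^tk(x,t')^2dt'\le C\,m(x,t)^2. \tag{13}$$

We replace $p$ by the nondecreasing function $\Psi(x,t)=\int_0^x|p_x|+\psi(t)$, and define $e=\operatorname{sgn}(p_x)p_t-\Psi_t$. The function $\psi$ is chosen so that $\int_0^1e\,dx=0$. Multiplying Eq. (6) by $\operatorname{sgn}p_x$ gives

$$\rho(\Psi_t+V\Psi_x)=k_x-\rho e. \tag{14}$$

The error $e$ is controlled by Kato's argument [12]. Let $S_\eta(g)=g/\sqrt{g^2+\eta^2}$. At each fixed time $p_{xx}p_t\ge-O(p_x^2)$, so $(S_\eta(p_x)p_t)_x\ge S_\eta(p_x)p_{xt}-O(\eta)$. Letting $\eta\to0$ shows that $e$ is nondecreasing in $x$. Its increase over a period is $-\mathcal V'(t)$, where $\mathcal V=\int_0^1|p_x|$. Hence $\mathcal V$ is nonincreasing, and on $[-1,2]$, where we work from now on,

$$|e|\le\bar e:=2|\mathcal V'|,\qquad \sigma(t):=\int_t^T\bar e\to0\quad\text{as }t\to T.$$

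Eq. (14) can also be written $(\rho\Psi)_t+(\rho V\Psi-k)_x=-\rho e$. Integrate it over an interval at whose endpoints $m_T$ is finite. By (13), $k$ is integrable in time at those endpoints. As $\Psi$ has bounded oscillation, Gronwall's inequality shows that $\Psi$ is bounded and that its $\rho$-weighted mean over the interval converges as $t\to T$. Such endpoints are dense and $\Psi$ is monotone in $x$. So $\Psi(\cdot,t)$ converges to a monotone function $\Psi_T$ at every continuity point of $\Psi_T$.

If $\Psi_T$ is continuous, the convergence is locally uniform and $p$ is equicontinuous. We exclude a jump in three steps. The first says that the mass in an interval cannot grow by a large factor without flux through *each* of its ends.

**Lemma 3.** *Let $I$ be an interval with endpoints $x_0$ and $x$, in either order. For $t_1\le t_2\le T$,*

$$\int_Im(t_2)+\int_{t_1}^{t_2}k(x,t)\,dt\le C_1\Big(\int_Im(t_1)+\int_{t_1}^{t_2}k(x_0,t)\,dt\Big).$$

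*Proof.* By reflection assume $x_0<x$. For $\lambda>0$, Eq. (14) gives

$$(\rho e^{-\lambda\Psi})_t+\big((\rho V+\lambda k)e^{-\lambda\Psi}\big)_x\le\lambda\bar e\,\rho e^{-\lambda\Psi}.$$

For $\lambda$ large the flux in brackets is comparable to $k$. Integrate over $I$ and apply Gronwall's inequality. ∎

The second and main step shows that the density cannot develop a deep valley between two heavy walls. The bound is a weak form of Muckenhoupt's $A_1$ condition [13].

**Lemma 4.** *There is $\Gamma_*<\infty$ such that, for all $x$, all $\ell>0$ and all $t<T$,*

$$\min\Big(\int_{x-\ell}^xm,\ \int_x^{x+\ell}m\Big)\le\Gamma_*\,\ell\,m(x,t).$$

*Proof.* Let $\Gamma(t)$ be the best constant at time $t$. It is continuous; suppose it is unbounded. We fix a large number $K$ and a time $t_0$ close to $T$, both specified below. Let $t_2>t_0$ be the first time at which $\Gamma(t)$ reaches a large value $\Gamma$. Constants in this proof do not depend on $K$, $t_0$ or $\Gamma$, and $o(1)$ refers to $\Gamma\to\infty$.

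Choose $x_0\in[0,1]$ and $\ell$ at which the ratio defining $\Gamma(t_2)$ is at least $\Gamma/2$, and set $L=\sqrt\Gamma$. Since $m\ge c$ and the mass per period is bounded, $\ell\le C/\Gamma$. Hence $L\ell=o(1)$.

Rescale $x\mapsto(x-x_0)/\ell$ and $t\mapsto t/\ell^2$. Multiply $u$ and $v$ by a common constant so that the smaller of $\int_{-1}^0m$ and $\int_0^1m$ equals $K$ at time $t_2$. These symmetries preserve $\Psi$, $\sigma$, and the constants in (13) and Lemma 3. With $k_0(t)=k(0,t)$,

$$m(0,t_2)\le2K/\Gamma,\qquad \int_0^{t_2}k_0^2\,dt\le CK^2/\Gamma^2. \tag{15}$$

At time $t_0$ the smaller mass is at most $2K\Gamma(t_0)/\Gamma<1$. It therefore equals $1$ at some $t_1\in(t_0,t_2)$. Put $M(t)=\int_0^1m$. After a reflection,

$$M(t_1)=1,\qquad \int_{-1}^0m(t_1)\ge1,\qquad M(t_2)\ge K .$$

We will prove $M(t_2)\le C$, which is a contradiction for $K$ large.

For $t\le t_2$ and $x\in[-1,L]$, the choice of $t_2$ gives

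$$\min\Big(\int_{-1}^xm,\ \int_x^Lm\Big)\le2\Gamma L\,m(x,t). \tag{16}$$

Let $\theta=\min(1,\Gamma^2m)$. Because $p_x^2\approx m_t/m$, at each fixed $x$ we have

$$\int\theta\,p_x^2\,\mathbf 1_{m\le1}\,dt\le C\ln\Gamma. \tag{17}$$

Finally choose $c_0\le1$ with $c_0\le\rho/m\le1/c_0$, and put $N_0=4/c_0^2$.

*Step 1: while $(0,L)$ has bounded mass.* We find a constant $\alpha\in[1,C]$ and a time $t_*\in[t_1,t_2]$ such that

$$M(t_*)\le\alpha,\qquad\text{and either}\quad t_*=t_2\quad\text{or}\quad\int_0^Lm(t_*)\ge N_0\alpha. \tag{18}$$

If $\int_0^Lm(t_1)\ge N_0$, take $\alpha=1$ and $t_*=t_1$. Otherwise let $\alpha$ be a constant fixed at the end of this step. Let $t_*$ be the first time at which $\int_0^Lm=N_0\alpha$, or $t_2$ if there is none. Some dyadic interval $(r,2r)\subset(1,L)$ has mass at most $C_\alpha/\ln\Gamma$ at time $t_*$, and hence at all earlier times.

Suppose that a set $J\subset(0,2r)$ has mass at most $\mu$ at time $t_*$, where $\mu\ge1/\ln\Gamma$. By (16), on $[t_1,t_*]$ the mass of $J\cap(x,L)$ is at most $\mu\,\theta(x,t)$. Cauchy–Schwarz and Fubini then give

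$$\int_{t_1}^{t_*}\!\!\int_Jm\,|p-p(0,t)|^2\le2r\mu\int_{t_1}^{t_*}\!\!\int_0^{2r}\theta p_x^2\le C_\alpha\,\mu r^2\ln\Gamma. \tag{19}$$

Here we used (17) where $m\le1$, and $p_x^2\le Cm_t$ where $m>1$.

Let $\omega=1$ on $[0,r]$, decreasing linearly to $0$ at $2r$. Define

$$I_u=\int_0^{2r}\omega u,\qquad I_v=\int_0^{2r}\omega v,\qquad \hat p=\frac{I_u}{I_u+I_v},\qquad Z=I_u^{\,b}I_v^{-a}\approx\int_0^{2r}\omega m.$$

From Eq. (2),

$$Z'=ab\,\frac{Z(I_u+I_v)}{I_uI_v}\Big[\rho(p-\hat p)p_x\big|_{x=0}-\frac1r\int_r^{2r}\rho(p-\hat p)p_x\Big],$$

and the prefactor is bounded. Taking $J=(0,2r)$ in (19) gives $\int|p(0,t)-\hat p|^2dt\le C_\alpha r^2\ln\Gamma$. By (15), the first term in brackets therefore contributes at most $C_\alpha KL\sqrt{\ln\Gamma}/\Gamma=o(1)$ to the change in $Z$.

For the second term take $J=(r,2r)$ and $\mu=C_\alpha/\ln\Gamma$. Then $\iint_Jmp_x^2\le C\mu$ and $\iint_Jm|p-\hat p|^2\le C_\alpha\mu r^2\ln\Gamma$. Its contribution is at most $C_\alpha\mu\sqrt{\ln\Gamma}=o(1)$.

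Thus $Z(t_*)\le Z(t_1)+o(1)$. For large $\Gamma$ this gives $M(t_*)\le C(N_0+1)$, with $C$ independent of $\alpha$. Taking $\alpha=C(N_0+1)$ proves (18). If $t_*=t_2$, we are done.

*Step 2: once there is mass beyond $x=1$.* On $[t_*,t_2]$ use the coordinate $y=\int_0^x\rho$, and put $Y=\alpha/c_0$. The image of $[-1,L]$ contains $[-c_0,4Y]$. The image of $[0,1]$ lies in $[0,2Y]$ as long as $M\le2\alpha$. In this coordinate Eq. (14) reads

$$\Psi_t=k_y-e-(\rho V)|_{x=0}\,\Psi_y .$$

Let $\zeta=(1+y/c_0)_+^2$ for $y\le0$ and $\zeta=(1-y/(4Y))_+^2$ for $y\ge0$. Define

$$n=\int\zeta\Psi_y\,dy\le C,\qquad \bar k=\int_{-c_0}^{4Y}k\,dy.$$

The measure $\zeta''$ has a positive constant density on each of $(-c_0,0)$ and $(0,4Y)$, and a negative point mass at $0$. Integrating by parts, $n'\ge c\bar k-C(k_0+\bar e)$, so

$$(n^2)'\ge c\,n\bar k-Cn(k_0+\bar e). \tag{20}$$

We claim that $Q:=\int_{t_*}^{t_2}nk_0\,dt=o(1)$. Where $m>1$ we have $\Psi_y=k/(D\rho^2)\le Ck$. So $n\le n_1+C\bar k$, where $n_1=\int_{m\le1}\zeta|p_x|\,dx$, and therefore $n^2\le n_1^2+Cn\bar k$. By (16), $\zeta\le C\theta$, so (17) gives $\int n_1^2dt\le CL^2\ln\Gamma$. By (20), $\int n\bar k\,dt\le C(1+Q)$. Combining these with (15),

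$$Q^2\le\int k_0^2\int n^2\le\frac{CK^2}{\Gamma^2}\big(\Gamma\ln\Gamma+Q\big),$$

which proves the claim.

Take a smooth cutoff $\chi(y)\ge0$, equal to $1$ on $[0,2Y]$ and supported in $[-c_0/2,3Y]$. On its support $\zeta\ge1/16$, so $\Psi$ oscillates there by at most $16n$. Let $H=\frac12\int\chi(\Psi-\bar\Psi)^2dy\le Cn^2$, where $\bar\Psi$ is the $\chi$-weighted mean. Then

$$H'\le-\int\chi k\Psi_y\,dy+Cn(\bar k+k_0+\bar e).$$

While $M\le2\alpha$, (13) gives $M'\le C\int\chi k\Psi_y\,dy$. Using (20) to bound $n\bar k$, we obtain for such times

$$M(t)\le\alpha+C\big(n(t_*)^2+n(t)^2+Q+\sigma(t_0)\big). \tag{21}$$

Fix a small constant $\eta>0$, and choose $t_0$ so that $\sigma(t_0)$ is small compared with $\eta^2$. Let $t_3$ be the first time in $[t_*,t_2]$ with $n\ge\eta$, or $t_2$ if there is none. Then $M(t_3)\le2\alpha$: this is immediate if $t_3=t_*$, and otherwise follows from (21) by continuity.

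If $t_3<t_2$, then (20) gives $n^2\ge\eta^2-C(Q+\sigma(t_0))\ge\eta^2/4$ on $[t_3,t_2]$. Hence $\int_{t_3}^{t_2}k_0\le2Q/\eta\le1$. In either case Lemma 3 yields $M(t_2)\le C_1(2\alpha+1)$. Choosing $K$ larger than this gives the contradiction. ∎

The third step shows that a jump would have to stay confined for much longer than the diffusive time, which Lemma 4 forbids.

**Lemma 5.** *$\Psi_T$ is continuous.*

*Proof.* Suppose it jumps from $\Psi_-$ to $\Psi_+>\Psi_-$ at a point that we relabel $x=0$, and again write $k_0=k(0,t)$. Let $M^\pm(\ell)$ be the integrals of $m_T$ over $(0,\ell)$ and $(-\ell,0)$. Their product is at least $c\ell^2$. So along some sequence $\ell\to0$, doubling $\ell$ multiplies the product by at most $8$. In particular $M^\pm(2\ell)\le8M^\pm(\ell)$.

Fix $K>0$ and put $\tau=T-K\ell^2$. We abbreviate $M^\pm=M^\pm(\ell)$, and $o(1)$ refers to this sequence.

On $[-2\ell,2\ell]\times[\tau,T)$ we have $\Psi+\sigma\le\Psi_++\eta$ for some positive $\eta=o(1)$. Let $U=\Psi_++2\eta-\Psi-\sigma\ge\eta$. Multiplying Eq. (14) by $m/\rho$, a smooth function of $p$, gives

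$$mU_t\ge(DmU_x)_x-CmU_x^2.$$

As in Moser's estimates for supersolutions [14], we pass to a concave function of $U$. For a large constant $\lambda$, the function $S=(1-e^{-\lambda U})^{1/2}$ is nonincreasing in $x$ and satisfies

$$mS_t\ge(DmS_x)_x+DmS_x^2/S,\qquad -DmS_x\ge ck.$$

Let $\omega=1$ on $[0,\ell]$, decreasing linearly to $0$ at $2\ell$, and let $G(t)=\int_0^{2\ell}\omega^2mS$. Then $\limsup_{t\to T}G\le C\sqrt\eta\,M^+$. Since $m_t\ge0$,

$$G'\ge ck_0-C\ell^{-2}M^+S(\ell,t).$$

As long as $\int_0^\ell m(t)\ge M^+/(2C_1)$, which holds near $T$, we have $M^+S(\ell,t)\le CG$. Integrating backward from $T$ then gives

$$G(t)+c\int_t^Tk_0\le Ce^{CK}\sqrt\eta\,M^+=o(M^+). \tag{22}$$

Lemma 3 now improves the assumed bound to $\int_0^\ell m(t)\ge(1/C_1-o(1))M^+$. By continuity, this bound and (22) hold on all of $[\tau,T)$. The same argument applies on the left. In particular $\int_\tau^Tk_0=o(R)$, where $R=\min(M^+,M^-)$.

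Let $x^+$ and $x^-$ bisect the mass of $m(\cdot,\tau)$ on $(0,\ell)$ and $(-\ell,0)$. By (22) and monotonicity, $S(x^+,t)=o(1)$, so $\Psi(x^+,t)\ge\Psi_+-o(1)$ throughout $[\tau,T)$. Likewise $\Psi(x^-,t)\le\Psi_-+o(1)$. For small $\ell$, therefore,

$$\int_\tau^T\!\!\int_{x^-}^{x^+}\Psi_x\ge\tfrac12(\Psi_+-\Psi_-)K\ell^2. \tag{23}$$

Now take $x\in(x^-,x^+)$, and let $\mu(x)$ be the mass of $m(\cdot,\tau)$ between $0$ and $x$. Lemma 3 gives $\int_\tau^Tk(x,t)\,dt\le C(\mu(x)+R)$. At time $\tau$ there is mass at least $c(\mu(x)+R)$ within distance $2\ell$ on each side of $x$. So Lemma 4 gives

$$m(x,t)\ge m(x,\tau)\ge\frac{c\,(\mu(x)+R)}{\Gamma_*\ell}.$$

Since $\Psi_x\approx k/m$, we get $\int_\tau^T\Psi_x\,dt\le C\Gamma_*\ell$. The left side of (23) is thus at most $C\Gamma_*\ell^2$, with $C$ independent of $K$. This is a contradiction for large $K$. ∎

Lemmas 5 and 2 exclude $T<\infty$, and the proof of the theorem is complete.

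The result can be read against the Szabó–Fáth classes of two-strategy games [15], which were used in [4] to sort the dynamics.

1. **Anti-coordination games** always have $\kappa>0$, but the class splits. For $A=\begin{bmatrix}0&1\\1&0\end{bmatrix}$ every solution relaxes. Every hawk-dove game, $a_{21}>a_{11}>a_{12}>a_{22}$, has $ab>0$ and admits finite-time vacuum.
2. **Coordination games** have $\kappa<0$. The equation for $p$ is then backward parabolic, and the theorem does not apply.
3. **Pure-dominance games** with $\kappa>0$ also split. For $A=\begin{bmatrix}0&1\\3&2\end{bmatrix}$ every solution relaxes. Every prisoner's dilemma with $\kappa>0$ admits finite-time vacuum. This includes $A=\begin{bmatrix}1&-1\\3&0\end{bmatrix}$, the game simulated in [4], for which $a=2$ and $b=3$. Part (ii) proves the behavior seen there for small perturbations of a uniform state, and part (iii) shows that it does not extend to all data.

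In summary, $\kappa>0$ makes the frozen-strategy equations well posed for short times, and the sign of $(a_{11}-a_{12})(a_{21}-a_{22})$ decides whether all solutions survive and converge. Both outcomes come from the pointwise monotonicity of $u^bv^{-a}$. The singular solutions also solve Eq. (1) on a torus of any dimension, as functions of one coordinate. Our proof of global regularity is one-dimensional, and it remains open whether part (i) holds in the plane. We have also not determined the rate of collapse, or how to continue a solution past the vacuum.

For populations in which one type seeks its own kind and the other pursues it, as with cooperators and defectors or prey and predators, directed motion alone can cut a sparsely occupied corridor in finite time. When each type seeks the other, a connected one-dimensional population stays connected and always reaches a uniform composition.

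---

[1] J. Maynard Smith, *Evolution and the Theory of Games* (Cambridge University Press, 1982).

[2] P. D. Taylor and L. B. Jonker, Math. Biosci. **40**, 145 (1978).

[3] G. T. Vickers, J. Theor. Biol. **140**, 129 (1989).

[4] R. deForest and A. Belmonte, "Spatial pattern dynamics due to the fitness gradient flux in evolutionary games," Phys. Rev. E **87**, 062138 (2013); arXiv:1212.3098.

[5] Q. Xu, A. Belmonte, R. deForest, C. Liu and Z. Tan, "Strong solutions and instability for the fitness gradient system in evolutionary games between two populations," J. Differential Equations **262**, 4021 (2017).

[6] R. deForest and A. Belmonte, "A game-theoretic mechanism for aggregation and dispersal of interacting populations," arXiv:1803.05855.

[7] T. Yao, C. Xu and D. B. Cooney, "Pattern formation in agent-based and PDE models for evolutionary games with payoff-driven motion," arXiv:2509.20538.

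[8] P.-É. Druet, K. Hopf and A. Jüngel, "Hyperbolic-parabolic normal form and local classical solutions for cross-diffusion systems with incomplete diffusion," arXiv:2210.17244.

[9] C. Elbar, "Global existence for a system without self-diffusion and different mobilities," arXiv:2604.14775.

[10] S. Kawashima, *Systems of a Hyperbolic-Parabolic Composite Type, with Applications to the Equations of Magnetohydrodynamics*, thesis, Kyoto University (1984), Ch. 2. The construction is the same on the circle. For Eq. (5), solve the linear equation for $p$ with frozen diffusivity and source in $L^\infty_tH^s\cap L^2_tH^{s+1}$, integrate the equation for $w$, and iterate.

[11] M. E. Taylor, *Partial Differential Equations III* (Springer, 1996), Ch. 13, §3.

[12] T. Kato, Israel J. Math. **13**, 135 (1972).

[13] B. Muckenhoupt, Trans. Amer. Math. Soc. **165**, 207 (1972).

[14] J. Moser, Comm. Pure Appl. Math. **17**, 101 (1964).

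[15] G. Szabó and G. Fáth, Phys. Rep. **446**, 97 (2007).
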